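# Packing transitive triples in tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster (2004) conjectured that every tournament on $n$ vertices contains $\lceil n(n-3)/6\rceil$ edge-disjoint transitive triples. We prove this for all sufficiently large $n$, and we prove its fractional version for every $n$. The bound is attained by the balanced blow-up of the directed triangle. We also prove a stability result. If a tournament is not close to this blow-up, then transitive triples can cover all but $o(n)$ of its edges when $n$ is odd, and all but $(1/2+o(1))n$ when $n$ is even.

## 1. Introduction

An *oriented graph* is a digraph without loops or 2-cycles, and a *tournament* is an orientation of a complete graph. There are two tournaments on three vertices: the directed triangle $C_3$ and the transitive tournament $TT_3$. We call a copy of $TT_3$ a *triple*. An oriented graph can be tiled in two senses, by covering its vertices or by covering its edges. We recall what is known about each.

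**1. Covering the vertices**

Keevash and Sudakov [12] proved that a large oriented graph with minimum semi-degree close to $n/2$ has disjoint directed triangles missing at most three vertices. Li and Molla [13] obtained a $C_3$-factor in large regular tournaments of order divisible by three. Balogh, Lo and Molla [4] determined the semi-degree threshold for $TT_3$-factors.

Recently, Chen, Lu, Wang and Zhang [6] extended the first result to the tournaments obtained from $C_3$ by substituting transitive tournaments for its vertices. They also showed that, subject to divisibility, a factor exists unless the host is close to a balanced blow-up of $C_3$. We show that the same structure is the only obstruction in the edge problem for $TT_3$.

**2. Covering the edges**

A *packing* is a family of edge-disjoint triples. Split $n$ vertices as evenly as possible into $V_1,V_2,V_3$, direct all edges from $V_i$ to $V_{i+1}$ (indices modulo 3), and orient the remaining edges arbitrarily. Every triple uses an edge inside a part, and there are $\lceil n(n-3)/6\rceil$ such edges. Yuster conjectured that no tournament is worse.

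**Conjecture 1.1** (Yuster [15]). *Every tournament on $n$ vertices has a packing of size $\lceil n(n-3)/6\rceil$.*

Yuster proved a lower bound of about $0.13n^2$, and Kabiya and Yuster [9] raised it to $(41/300-o(1))n^2$. As far as we know, even the asymptotic bound $(1/6-o(1))n^2$ has remained open. Our main result is the exact bound for large $n$.

**Theorem 1.2.** *For all sufficiently large $n$, every tournament on $n$ vertices has a packing of size $\lceil n(n-3)/6\rceil$.*

Let $\ell(T)$ be the least number of edges of $T$ left uncovered by a packing. Theorem 1.2 says that $\ell(T)\le n$.

A *fractional packing* gives non-negative weights to the triples so that each edge receives total weight at most 1. The fractional version of the conjecture holds for every order.

**Theorem 1.3.** *Every tournament on $n$ vertices has a fractional packing of total weight at least $n(n-3)/6$.*

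The proof is a short averaging argument. By a theorem of Nutov and Yuster [14], it already gives the asymptotic form of the conjecture. The exact form needs a stability result.

**Definition 1.** A tournament on $n$ vertices is *$\gamma$-extremal* if it has a vertex partition $(V_1,V_2,V_3)$ with
$$e(V_1,V_2)+e(V_2,V_3)+e(V_3,V_1)\ge(1/3-\gamma)n^2,$$
where $e(A,B)$ counts the edges directed from $A$ to $B$.

**Theorem 1.4.** *Let $\gamma>0$ and let $n$ be sufficiently large. If a tournament $T$ on $n$ vertices is not $\gamma$-extremal, then $\ell(T)\le\gamma n$ for odd $n$, and $\ell(T)\le(1/2+\gamma)n$ for even $n$.*

For even $n$ all degrees are odd, so $\ell(T)\ge n/2$ always holds.

**Organization.** Sections 2 and 3 contain notation and tools. In Section 4 we state four lemmas and deduce the theorems. The lemmas are proved in Sections 5–8. Section 9 discusses related problems, including two thresholds proposed in [6] that we refute in the appendix.

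## 2. Notation

We write $N^\pm(v)$ and $d^\pm(v)$ for out- and in-neighborhoods and their sizes. Subgraphs are identified with their edge sets. For a function $w$ on edges, $w(xy)$ is its value on the edge joining $x$ and $y$, whatever its direction, and $w(F)=\sum_{e\in F}w(e)$. The *degree* of $w$ at a vertex is its sum over the incident edges. If $\varphi$ is a weighting of triples, the *load* $\varphi(e)$ is the total weight of the triples containing $e$.

A *star* with center $v$ is the set of all edges leaving $v$, or the set of all edges entering $v$. The other ends of these edges are its *leaves*. Three elementary facts about a tournament on $m$ vertices will be used throughout.

- **(S1)** Any two edges of the same star lie in a triple.
- **(S2)** At most $4k+2$ stars have size at most $k$. Hence $\sum 1/|\sigma|=O(\log m)$, summed over the non-empty stars $\sigma$.
- **(S3)** There are $\sum_v\binom{d^+(v)}2\ge m(m-1)(m-3)/8$ triples.

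A random set $D$ is *$\rho$-spread* if $\mathbb P(F\subseteq D)\le\rho^{|F|}$ for every set $F$. A *$p$-random* subset contains each element independently with probability $p$. An event holds *with very high probability* if it fails with probability $m^{-\omega(1)}$, where $m$ is the order of the tournament. We fix $\varepsilon=10^{-6}$.

## 3. Preliminaries

We use Chernoff's bound freely, together with the following version for spread sets.

**Lemma 3.1.** *Let $D$ be a $\rho$-spread subset of a set whose elements have weights in $[0,b]$ with sum at most $W$. Then the weight of $D$ exceeds $2\rho W+bt$ with probability at most $e^{-t}$.*

*Proof.* Let $w_i$ be the weights and $X$ the weight of $D$. Expanding the product gives
$$\mathbb E e^{X/b}=\mathbb E\prod_i\big(1+(e^{w_i/b}-1)1_{i\in D}\big)\le\prod_i(1+2\rho w_i/b)\le e^{2\rho W/b}.$$
Apply Markov's inequality. ∎

**Lemma 3.2.** *For every $\gamma>0$ there is $\gamma'>0$ with the following property. Let $T$ be a tournament on $m$ vertices that is not $\gamma$-extremal, and let $U$ be a $p$-random vertex set with $p\ge m^{-1/10}$. Then with very high probability $T[U]$ is not $\gamma'$-extremal.*

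*Proof.* For vertices $a,b,c$, consider the disjoint sets
$$W_1=N^+(c)\cap N^-(b),\quad W_2=N^+(a)\cap N^-(c),\quad W_3=N^+(b)\cap N^-(a).$$
With very high probability $|U|\sim pm$ and, for all $a,b,c$ and $i$,
$$e(W_i\cap U,W_{i+1}\cap U)=p^2e(W_i,W_{i+1})+o(p^2m^2).$$
To see the latter, expose the two sets one after the other.

Suppose that $(U_1,U_2,U_3)$ shows $T[U]$ to be $\gamma'$-extremal. Then each part has size at least $|U|/4$, and at most $\gamma'|U|^2$ edges go from some $U_{i+1}$ to $U_i$. Choose $a\in U_1$, $b\in U_2$, $c\in U_3$, each incident with at most $4\gamma'|U|$ of these edges. Then $|U_i\setminus W_i|\le8\gamma'|U|$, so $\sum_i e(W_i,W_{i+1})\ge(1/3-O(\gamma'))m^2$. This is impossible for small $\gamma'$. ∎

We need the following case of a theorem of Ehard, Glock and Joos.

**Theorem 3.3** ([7, Theorem 1.2]). *Let $\kappa=1/900$ and let $\Delta$ be sufficiently large. Let $H$ be a 3-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\kappa^2})$ edges. Consider at most $\exp(\Delta^{\kappa^2})$ functions $\omega:E(H)\to[0,\infty)$, each with $\omega(E(H))\ge\Delta^{3/2}\max\omega$. Then $H$ has a matching $M$ such that $\omega(M)=(1\pm\Delta^{-\kappa})\omega(E(H))/\Delta$ for each of them.*

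**Lemma 3.4.** *Let $m$ be sufficiently large. Let $\varphi$ be a fractional packing on $m$ vertices with all weights at most $m^{-1/20}$, and let $\mathcal F$ be a family of at most $m^3$ edge sets. Then some packing in the support of $\varphi$ covers at least $(1-m^{-10\varepsilon})\varphi(F)-m^{1/10}$ edges of each $F\in\mathcal F$.*

*Proof.* Put $d=m^{1/20}$ and keep each triple $\tau$ independently with probability $d\varphi(\tau)$. The kept triples form a hypergraph $H$ on the edges of the tournament, with codegrees at most 1. Let $\omega_F(\tau)=|\tau\cap F|$. With very high probability, $H$ has maximum degree at most $\Delta=d+d^{2/3}$, and $\omega_F(E(H))\ge(1-d^{-1/3})d\varphi(F)$ whenever $\varphi(F)\ge m^{1/10}$. Apply Theorem 3.3 to these functions. ∎

The last tool is Keevash's theorem on generalized partite decompositions. We state only the case of a triangle whose vertices are split into classes of sizes two and one, in a nearly complete host.

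**Theorem 3.5** (Keevash [10, 11]). *There is $c_0>0$ such that the following holds for sufficiently large disjoint sets $A,B$ with $1/2\le|A|/|B|\le2$. Take the graph of all pairs in $A\cup B$ that meet $A$, and obtain $G$ by deleting a subgraph of maximum degree at most $c_0|A|$. Suppose that each vertex of $A$ has equally many neighbors in $A$ and in $B$, and that each vertex of $B$ has even degree. Then $G$ decomposes into triangles with two vertices in $A$ and one in $B$.*

## 4. Proofs of Theorems 1.2, 1.3 and 1.4

Call $w:E(T)\to\mathbb R$ *admissible* if $w(\tau)\ge0$ for every triple $\tau$. The first lemma is the key inequality.

**Lemma 4.1.** *Let $T$ be a tournament on $n$ vertices and let $b\ge0$. If $w$ is admissible and $w\ge-b$, then $w(E(T))\ge-bn$.*

Analyzing near-equality in its proof gives a fractional decomposition that tolerates small changes in the loads.

**Lemma 4.2.** *For every $\gamma>0$ there are $c,K>0$ with the following property. If $T$ is not $\gamma$-extremal and $f:E(T)\to[1-c,1]$, then there is a fractional packing $\varphi$ such that $f-\varphi$ is non-negative on edges and has all degrees at most $K$.*

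The next lemma moves the problem into a smaller vertex set. It follows the iterative absorption method, as presented in [5], although no absorbers are needed here.

**Lemma 4.3.** *For all $\gamma,\zeta>0$ there is $\gamma'>0$ such that the following holds for sufficiently large $m$. Let $T$ be a tournament on $m$ vertices that is not $\gamma$-extremal, and let $D\subseteq T$ be $m^{-\varepsilon/4}$-spread. Then there are a fixed set $U$ and a random packing $\mathcal P$ of $T-D$, jointly distributed with $D$, such that:*

*(i) $|U|\le2m^{1-\varepsilon}$ and $T[U]$ is not $\gamma'$-extremal;*

*(ii) the set of edges of $T[U]$ that lie in $D$ or are covered by $\mathcal P$ is $2m^{-\varepsilon/4}$-spread;*

*(iii) with probability at least $1/2$, at most $3m$ edges of $T-D-T[U]$ are uncovered. If $D$ is always empty, then $3m$ can be replaced by $\zeta m$ for odd $m$, and by $(1/2+\zeta)m$ for even $m$.*

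**Lemma 4.4.** *There is $\gamma>0$ such that every sufficiently large $\gamma$-extremal tournament $T$ on $n$ vertices has a set $X$ with $|X|\le n/10$ and*
$$\ell(T)\le\max\{n,\ 0.8n+\ell(T[X])\}.$$

We now deduce the theorems.

**Proof of Theorem 1.3.** Let $y\ge0$ be an edge weighting with $y(\tau)\ge1$ for all triples $\tau$. Lemma 4.1 applied to $w=y-1/3$ gives $y(E(T))\ge\frac13\binom n2-\frac n3$. The theorem follows by linear programming duality. ∎

**Proof of Theorem 1.4.** Apply Lemma 4.3 with $D$ empty and $\zeta=\gamma/2$, and condition on the event in (iii). Conditioning on an event of probability at least $1/2$ at most doubles the spread parameter, and $4m^{-\varepsilon/4}\le|U|^{-\varepsilon/4}$. We can therefore apply the lemma again to $T[U]$, with $D$ the set of its edges that are already covered.

Repeat this, obtaining sets $U_1\supseteq U_2\supseteq\cdots$, until the current set has at most $n^{0.4}$ vertices. The number of rounds is bounded by an absolute constant. The rounds after the first, together with the final set, leave at most $3\sum_i|U_i|+n^{0.8}=o(n)$ edges uncovered. ∎

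**Proof of Theorem 1.2.** Take $\gamma\le1/2$ as in Lemma 4.4, and take $n_0$ such that this lemma and Theorem 1.4 hold for $n\ge n_0$. By induction on $n$, every tournament satisfies $\ell(T)\le n+n_0^2$. Using this bound for $T[X]$ gives $\ell(T)\le\max\{n,\ 0.9n+n_0^2\}$ for $n\ge n_0$. Thus $\ell(T)\le n$ for $n\ge10n_0^2$. ∎

## 5. Proof of Lemma 4.1

Let $w$ be admissible, and write $w_+=\max\{w,0\}$ and $s=\max\{-w,0\}$. Let $W^+$ and $W^-$ be the sums of $w_+$ and $s$ over all edges. We may assume that $W^->0$. Call an edge *negative* if its weight is negative. For a vertex $u$, define:

- $B(u)$, the set of heads of the negative edges leaving $u$, and $\mu^+(u)$, the sum of $s$ over these edges;
- $C(u)$, the set of tails of the negative edges entering $u$, and $\mu^-(u)$, the sum of $s$ over these edges;
- $\pi(u)$, the degree of $w_+$ at $u$.

Choose a random edge $v\to x$ with probability $s(vx)/W^-$, and abbreviate $s(vx)$ to $s$. The tail has distribution $\mu^+/W^-$ and the head has distribution $\mu^-/W^-$. Since $\sum_u\pi(u)=2W^+$,
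$$\mathbb E\frac{\pi(x)}{\mu^-(x)}\le\frac{2W^+}{W^-},\qquad \mathbb E\frac{\pi(v)}{\mu^+(v)}\le\frac{2W^+}{W^-}.\tag{1}$$

By (S1) and admissibility,
$$w(xy)\ge s+s(vy)\ \text{ for }y\in B(v)\setminus\{x\},\qquad w(vy)\ge s+s(yx)\ \text{ for }y\in C(x)\setminus\{v\}.\tag{2}$$
Put
$$\lambda=\frac{\mu^+(v)}{\mu^-(x)},\qquad\alpha=\frac{s|B(v)|}{\mu^+(v)},\qquad\beta=\frac{s|C(x)|}{\mu^-(x)}.$$
Summing (2) over $y$ gives
$$\frac{\pi(x)}{\mu^-(x)}\ge\lambda(1+\alpha)-\frac{2s}{\mu^-(x)},\qquad\frac{\pi(v)}{\mu^+(v)}\ge\frac{1+\beta}{\lambda}-\frac{2s}{\mu^+(v)}.\tag{3}$$

Each negative edge leaving $u$ contributes $\mu^+(u)/(|B(u)|W^-)$ to $\mathbb E(1/\alpha)$. Hence $\mathbb E(1/\alpha)=1$, and likewise $\mathbb E(1/\beta)=1$. Combining this with (1) and (3), we obtain
$$\frac{4W^+}{W^-}\ge4+\mathbb E\Big[\lambda+\frac1\lambda-2\Big]+\mathbb E\Big[\lambda\alpha+\frac\beta\lambda+\frac1\alpha+\frac1\beta-4\Big]-2\,\mathbb E\Big[\frac s{\mu^-(x)}+\frac s{\mu^+(v)}\Big].\tag{4}$$
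The first two brackets are non-negative by the AM–GM inequality. If $s\le b$, then the last expectation is at most $2bn/W^-$. Therefore $W^+\ge W^--bn$. ∎

## 6. Proof of Lemma 4.2

Suppose that the lemma fails for some $\gamma$. For each $j\ge2$, take a counterexample $(T,f)$ with $c=1/j$ and $K=j^2$. Asymptotic notation in this section refers to $j\to\infty$, and *typically* means with probability $1-o(1)$.

The function $f$ is not the sum of the loads of a non-negative weighting of triples and a function $r\ge0$ with degrees at most $j^2$. By Farkas' lemma, there is an admissible $w$ with $\langle w,f\rangle<\langle w,r\rangle$ for all such $r$. In the notation of Section 5, this gives
$$(1-1/j)W^++\sum_e r(e)s(e)<W^-.$$
In particular, $W^->0$ and $W^+\le(1+o(1))W^-$. By scaling $r$ we also get
$$\sum_e r(e)s(e)=o(W^-)\quad\text{whenever }r\ge0\text{ has degrees at most }j+1.\tag{5}$$

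**Step 1. The inequalities of Section 5 are nearly tight.**

Edges with $s\le\mu^+(v)/j$ contribute at most $\mathbb E\lambda/j$ to $\mathbb E[s/\mu^-(x)]$. On the other negative edges, the function $r=s/\mu^-(x)$ has degrees at most $j+1$, so they contribute $o(1)$ by (5). The term $s/\mu^+(v)$ is handled symmetrically.

Substituting into (4) gives $(1-2/j)\mathbb E[\lambda+1/\lambda]\le2+o(1)$. Thus all three expectations in (4) are $o(1)$. It follows that $\lambda,\alpha,\beta\to1$ in probability. Since $1/\alpha$ and $1/\beta$ are positive with mean 1, they also converge to 1 in mean.

By (3), $\pi(x)/\mu^-(x)$ is typically at least $2-o(1)$. By (1), its mean is at most $2+o(1)$. So it converges to 2 in mean. Together with $\sum_u\pi(u)\le(2+o(1))W^-$, this gives
$$\sum_u|\pi(u)-2\mu^-(u)|=o(W^-).$$
The same holds for $\mu^+$. Consequently,
$$\text{the distributions of }v\text{ and }x\text{ have total variation distance }o(1).\tag{6}$$

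**Step 2. The structure around a typical edge.**

Put $d=\mu^+(v)/s$. Typically $d\to\infty$, $|B(v)|\sim|C(x)|\sim d$ and $\pi(v)\sim\pi(x)\sim2sd$. Convergence of $1/\alpha$ and $1/\beta$ in mean shows that, typically,
$$\sum_{y\in B(v)}|s(vy)-s|=o(sd),\qquad\sum_{y\in C(x)}|s(yx)-s|=o(sd).$$
The lower bounds in (2) then account for all but $o(sd)$ of $\pi(x)$ and of $\pi(v)$. Hence, typically,
$$\|w_+(x\,\cdot)-2s1_{B(v)}\|_1=o(sd),\qquad\|w_+(v\,\cdot)-2s1_{C(x)}\|_1=o(sd).\tag{7}$$

For each vertex $u$, choose a set $A(u)$ such that a multiple of $1_{A(u)}$ is as close as possible to $w_+(u\,\cdot)$ in the $\ell^1$ norm. Write $\approx$ for equality of sets up to $o(d)$ elements. By (7), typically
$$A(x)\approx B(v),\qquad A(v)\approx C(x).\tag{8}$$
Moreover, for $u\in\{v,x\}$, the set $A(u)$ meets $B(u)\cup C(u)$ in $o(d)$ elements, because $w_+(u\,\cdot)$ vanishes on that union.

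For $y\in N^+(v)\setminus\{x\}$ we have $w(vy)+w(xy)\ge s$, so one of these two weights is at least $s/2$. By (7) and (8), all but $o(d)$ such vertices $y$ lie in $A(v)\cup B(v)$. Thus the tail $u=v$ typically satisfies
$$|B(u)|\sim|A(u)|,\qquad|N^+(u)\setminus(A(u)\cup B(u))|=o(|A(u)|).$$
Symmetrically, the head $u=x$ typically satisfies
$$|C(u)|\sim|A(u)|,\qquad|N^-(u)\setminus(A(u)\cup C(u))|=o(|A(u)|).$$

By (6), both ends typically satisfy both statements. So $d\sim n/3$, where $n=|V(T)|$, and for each end $u$ the sets $A(u),B(u),C(u)$ partition $V(T)$ up to $o(n)$ vertices. With (8), this yields
$$A(x)\approx B(v),\qquad B(x)\approx C(v),\qquad C(x)\approx A(v).\tag{9}$$

**Step 3. The extremal partition.**

By (6), there is a vertex $u$ such that a $1-o(1)$ proportion of each of $\mu^+(u)$ and $\mu^-(u)$ is carried by edges with all the typical properties above. These edges have $\alpha,\beta\sim1$, so they join $u$ to all but $o(n)$ vertices of $B(u)\cup C(u)$.

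By (9), almost every vertex of $B(u)$ is dominated by almost all of $A(u)$ and dominates almost all of $C(u)$. Also by (9), almost every vertex of $C(u)$ dominates almost all of $A(u)$. Hence $T$ is $o(1)$-extremal, a contradiction. ∎

## 7. Proof of Lemma 4.3

An edge of a tournament may lie in very few triples. For this reason we measure errors relative to the sizes of stars. Put
$$p=m^{-\varepsilon},\qquad\delta=m^{-2\varepsilon},\qquad\eta=m^{-10\varepsilon},\qquad\theta=1/\log^2m.$$
A star is *large* if it has at least $m^{0.4}$ edges. An edge is *good* if both stars containing it are large. By (S2), only $O(m^{0.8})$ edges are not good.

For a good edge $e$, directed from $x$ to $y$, let $k(e)=d^+(x)$. Let $Z(e)$ be the larger of $N^+(x)\cap N^+(y)$ and $N^+(x)\cap N^-(y)$, so that $|Z(e)|\ge(k(e)-1)/2$. Adding $x$ and $y$ to a triple in $Z(e)$ gives a transitive tournament on five vertices. Let $\mathcal K(e)$ be the family of these tournaments. By (S3), $|\mathcal K(e)|\ge|Z(e)|^3/9$.

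**Step 1. Find a fractional packing with small weights.**

For every good $e$ and every $Q\in\mathcal K(e)$, give weight $\theta/|\mathcal K(e)|$ to each triple of $Q$. Let $\chi$ be the sum of these weightings.

Consider the contribution of the good edges in one out-star $\sigma$. It puts load $O(\theta)$ on an edge of $\sigma$, load $O(\theta/|\sigma|)$ on an edge between two leaves, and no load elsewhere. It puts weight $O(1/|\sigma|)$ on a triple containing the center, and $O(1/|\sigma|^2)$ on a triple of leaves. By (S2), all loads of $\chi$ are $O(\theta\log m)=o(1)$, and all its weights are at most $m^{-0.3}$.

Let $f(e)=1-\chi(e)$. To obtain small weights, we average over random subsets, a device also used in [2]. Let $S$ be a $q$-random vertex set, where $q=m^{-1/10}$. If $T[S]$ is not $\gamma'$-extremal, with $\gamma'$ from Lemma 3.2, let $\varphi_S$ be given by Lemma 4.2 for $T[S]$ and $f$. Otherwise let $\varphi_S=0$. Define
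$$\varphi_0=\chi+q^{-2}\,\mathbb E\varphi_S.$$
Each triple has weight at most $m^{-0.3}+q\le2q$. The loads have the form $1-r(e)$, where $r\ge0$. By Lemmas 3.2 and 4.2, the degrees of $r$ are at most $K/q+o(1)\le m^{0.2}$. Note that $\varphi_0$ depends only on $T$.

**Step 2. Reserve edges.**

Fix a perfect matching $M$ of $T$ if $m$ is even, and let $M=\emptyset$ otherwise. Independently of $D$ and of each other, choose a $p$-random vertex set $U$ and a $\delta$-random edge set $R_0$. Let $R$ consist of the edges of $R_0-D-M$ with exactly one end in $U$, and put
$$G=T-D-M-R-T[U].$$
For a star $\sigma$ centered outside $U$, let $R_\sigma$ be the set of leaves of $\sigma\cap R$.

With very high probability, assertion (i) and the following statements hold.

- **(a)** For every $e\in G$, the triples through $e$ that are not contained in $G$ have total $\varphi_0$-weight at most $\theta$.
- **(b)** For every good $e\in G$, at least half the members of $\mathcal K(e)$ lie in $G$.
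- **(c)** For every good edge $e=xy$ outside $U$, at least $p\delta^2k(e)/3$ vertices $z\in Z(e)$ have $xz,yz\in R$.
- **(d)** For every large star $\sigma$ centered outside $U$, we have $|R_\sigma|\sim p\delta|\sigma|$, and each vertex has $o(|R_\sigma|)$ neighbors in $R_\sigma$ in the graph $D\cup M$.
- **(e)** For all distinct $a,b\in U$, the sum of $1/|\sigma|$ over the large stars with $a,b\in R_\sigma$ is $O(\delta^2\log m)$.

Statement (a) follows from Lemma 3.1, applied separately to $D$, $R_0$ and $U$. The same lemma shows that each vertex is joined in $D\cup M\cup R_0$ to an $o(1)$ proportion of each set $Z(e)$, and of the leaves of each large star. Since also $|Z(e)\cap U|=o(|Z(e)|)$, we get (b). Exposing $D$ first and using Chernoff's bound gives (c) and (d). Finally, (e) follows from Lemma 3.1 and (S2).

Call a vertex $v$ *flexible* if $e(N^-(v),N^+(v))\ge\zeta^2m^2/200$. By (S3), in any set of at least $\zeta m/4$ vertices, some vertex is the middle vertex of at least $\zeta^2m^2/144$ triples. Thus fewer than $\zeta m/4$ vertices are not flexible. Exposing the two stars at a vertex one after the other, we also get the following with very high probability.

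- **(f)** If $v\notin U$ is flexible, with in-star $\sigma$ and out-star $\sigma'$, then $e(R_\sigma,R_{\sigma'})=\Omega((p\delta m)^2)$.

**Step 3. Cover almost all of $G$.**

We use the standard edge gadget for fractional triangle decompositions (see [5]). For $Q\in\mathcal K(e)$, give a triple of $Q$ weight $-1/6$ if it contains exactly one end of $e$, and weight $1/3$ otherwise. This signed weighting has load 1 on $e$ and load 0 on every other edge.

Delete from $\varphi_0$ all triples not contained in $G$. By (a), each edge of $G$ loses load at most $\theta$. For each good $e\in G$, restore its loss by adding the corresponding multiple of the average gadget over the members of $\mathcal K(e)$ inside $G$. By (b), the total change on a triple is at most its $\chi$-weight in absolute value. We obtain a fractional packing of $G$ with weights at most $m^{-1/20}$ and with load $1-r(e)$ on every good edge.

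For a vertex $v$ and an integer $k\in[m^{0.4},2m]$, let $F_{v,k}$ be the set of good edges of $G$ at $v$ that lie in some star of size at most $k$. By (S2), $|F_{v,k}|\le6k+2$. Apply Lemma 3.4 to these sets. If $L$ is the set of good edges of $G$ left uncovered, then
$$|L\cap F_{v,k}|\le\eta(6k+2)+2m^{0.2}\le7\eta k.\tag{10}$$

**Step 4. Cover the edges of $L$ with no end in $U$.**

Process these edges in increasing order of $k(e)$. Cover $e=xy$ by a triple $xyz$, where $z\in Z(e)$ and $xz,yz$ are unused edges of $R$. By (10), earlier choices exclude at most $14\eta k(e)$ vertices $z$. So (c) always provides a choice.

If this step takes an edge from a star $\sigma$ centered at an end of $e$, then all of $Z(e)$ consists of leaves of $\sigma$. Hence $k(e)\le2|\sigma|+1$. By (10), each large star centered outside $U$ loses only $O(\eta|\sigma|)$ reserved edges.

**Step 5. Cover the remaining edges with one end in $U$.**

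For a large star $\sigma$ centered outside $U$, let $N_\sigma\subseteq U$ be the set of leaves of its uncovered edges in $R\cup L$. This set differs from $R_\sigma$ in $O(\eta|\sigma|)$ vertices. Hence (d) and (f) remain true for the sets $N_\sigma$.

Each edge $ab$ of $T[U]-D-M$ now independently chooses at most one owner, as follows.

- It chooses a star $\sigma$ with $a,b\in N_\sigma$ with probability $q_\sigma=m^{\varepsilon/10}/(p\delta|\sigma|)$.
- It chooses each flexible vertex outside $U$ with probability $m^{-3/2}$.

We check that these probabilities have a small sum. Summing (10) dyadically shows that the stars reaching $a$ or $b$ through an edge of $L$ satisfy $\sum1/|\sigma|=O(\eta\log m)$. Together with (e), this bounds the total probability by
$$O\Big(\frac{m^{\varepsilon/10}(\delta^2+\eta)\log m}{p\delta}\Big)+m^{-1/2}\le m^{-\varepsilon/2}.\tag{11}$$

Let $v\notin U$ be flexible, with in-star $\sigma$ and out-star $\sigma'$. By (f), with very high probability $v$ owns an edge $a\to b$ with $a\in N_\sigma$ and $b\in N_{\sigma'}$. If both sets have odd size, use the triple $avb$ and remove $a$ and $b$ from them.

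Next consider any large star $\sigma$ centered outside $U$. Discard one vertex of $N_\sigma$ if its size is odd, and split the rest into two sets of equal size $t\sim p\delta|\sigma|/2$. These choices do not depend on the owners of the edges inside $N_\sigma$.

With very high probability, $\sigma$ owns a perfect matching between the two sets. Indeed, a violation of Hall's condition gives a subset of each side, of total size $t+1$, with no owned edge between them. If the smaller subset has size $i$, then by (d) at least $it/3$ edges between them were eligible. The probability of a violation is therefore at most
$$\sum_{i\ge1}2t^{2i}e^{-q_\sigma it/3}=m^{-\omega(1)}.$$
By (S1), the matching edges form triples with the center of $\sigma$.

Let $\mathcal P$ consist of all the triples chosen in Steps 3–5. If any of the required events fails, let $\mathcal P$ be empty.

Suppose that the construction succeeds. The uncovered edges of $T-D-T[U]$ then consist of edges of $M$, edges that are not good, and at most two further edges per vertex outside $U$. There are at most $3m$ of them.

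Suppose also that $D$ is empty. All degrees in $T-M$ are even, so a flexible vertex whose edges are all good discards nothing. The number of uncovered edges is then at most $|M|+\zeta m/2+O(m^{0.8})$.

Finally, fix an outcome of $U$ that satisfies (i) and for which the construction succeeds with probability at least $1/2$. This gives (iii). Since $U$ was independent of $D$, the graph $D$ is still $m^{-\varepsilon/4}$-spread. Inside $U$ we used only owned edges, and by (11) these form an $m^{-\varepsilon/2}$-spread set conditionally on $D$. The union of the two sets is $(m^{-\varepsilon/4}+m^{-\varepsilon/2})$-spread, which gives (ii). ∎

## 8. Proof of Lemma 4.4

Let $\xi$ be a sufficiently small constant and put $\gamma=\xi^3$. Implied constants in this section are absolute. Choose $(V_1,V_2,V_3)$ to maximize the number of *forward* edges, that is, edges from some $V_i$ to $V_{i+1}$.

An edge inside a part is *inner*, and every other edge is a *cross* edge. Cross edges that are not forward are *backward*. There are at most $\gamma n^2$ backward edges, and $\sum_{i<j}(|V_i|-|V_j|)^2\le6\gamma n^2$.

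For an edge set $F$, let $\Phi(F)$ be its number of cross edges minus twice its number of inner edges. Then
$$\Phi(T)=n-\tfrac12\sum_{i<j}(|V_i|-|V_j|)^2\le n.$$
Deleting a triple that meets one, two or three parts changes $\Phi$ by $+6$, $0$ or $-3$, respectively.

Let $X$ be the set of vertices incident with at least $\xi n$ backward edges, so that $|X|\le2\xi^2n$. Put $Y_i=V_i\setminus X$ and $Y=Y_1\cup Y_2\cup Y_3$. Take an optimal packing of $T[X]$, and let
$$\ell=\ell(T[X]),\qquad t=\max\{n-\ell,\ 0.8n\}.$$
It suffices to pack $T-T[X]$ so that at most $t$ edges are uncovered.

Throughout, $G$ denotes the graph of inner and forward edges in $Y$ that have not yet been used or discarded. Every vertex will have $O(\xi n)$ non-neighbors in $G$. We use the following observation a bounded number of times.

**Claim.** *Suppose we are given $O(\xi n^2)$ patterns, each with at most ten vertices. Some vertices of each pattern are prescribed vertices of $Y$, called roots, and the others have prescribed parts. Suppose that each vertex is a root $O(\xi n)$ times. Then the patterns can be placed so that all pairs involving a non-root are distinct edges of $G$, forming a graph of maximum degree $O(\xi n)$.*

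*Proof.* Place the non-roots greedily, avoiding vertices that have been used more than $C\xi n$ times. For a large constant $C$, at most $n/10$ vertices are avoided for this reason. Missing and previously used edges exclude a further $O(\xi n)$ vertices. ∎

**Step 1. Cover the edges between $X$ and $Y$.**

Treat the vertices $v\in X$ one at a time, and assume by symmetry that $v\in V_1$. We find a matching in $G$ whose edges form triples with $v$, with three properties:

- it covers all of $Y$ except at most two vertices of $Y_2\cup Y_3$;
- it has no edge inside $Y_1$;
- it has at least $\xi n/3$ edges between $Y_2$ and $Y_3$.

During this step each vertex has at most $\xi n+|X|\le2\xi n$ non-neighbors in $G$.

Put $Y_i^\pm=Y_i\cap N^\pm(v)$. By (S1), an edge of $G$ forms a triple with $v$ if its ends have the same sign, if it joins $Y_i^+$ to $Y_{i-1}$, or if it joins $Y_i^-$ to $Y_{i+1}$. Let $a_i=|Y_i^+|/|Y_i|$. Moving $v$ to another part does not increase the number of forward edges, so
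$$a_2-a_3\ge\max\{a_1-a_2,\ a_3-a_1\}-O(\xi).$$
It follows that
$$a_2\ge a_1/2-O(\xi),\qquad1-a_3\ge(1-a_1)/2-O(\xi).\tag{12}$$

Since $|Y_2^-\cup Y_3^+|\ge\xi n-|X|$, we can first choose $\lceil\xi n/3\rceil$ suitable disjoint edges between $Y_2$ and $Y_3$.

Split the rest of $Y_2\cup Y_3$ into two classes by sign. If one class has fewer than $20\xi n$ vertices, match all its vertices greedily. This is possible because each has at least $n/4$ suitable partners. Then set aside $\lceil20\xi n\rceil$ vertices from each class that is still non-empty.

Next we cover $Y_1$, avoiding the vertices set aside. Suppose that $a_1\ge1/2$. Match $Y_1^-$ greedily into $Y_2$, and then match $Y_1^+$ greedily into $Y_3\cup Y_2^+$. If $a_1\le0.9$, then $Y_3$ alone has enough room. If $a_1>0.9$, then (12) leaves at least $0.3|Y_2|$ vertices of $Y_2^+$ available as well. The case $a_1<1/2$ is symmetric, using the second inequality in (12).

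Each sign class in $Y_2\cup Y_3$ now has either no unmatched vertices or at least $20\xi n$ of them. By Dirac's theorem, all but at most one can be matched within the class. This completes the matching.

Let $W$ be the set of edges between $X$ and $Y$ left uncovered. It consists of at most $2|X|$ cross edges.

**Step 2. Adjust the value of $\Phi$.**

A backward edge in $Y$ forms a triple with any vertex of the third part that is joined to both its ends by forward edges. Use the claim to cover all backward edges in $Y$ in this way.

Deleting $T[X]$ increased $\Phi$ by at most $|X|^2$. No later triple has increased it, and each vertex of $X$ has decreased it by at least $\xi n$. Since $\ell\le|X|^2$ and $|X|\le2\xi^2n$,
$$\Phi(G)+|W|\le n+|X|^2-\xi n|X|\le n-\ell\le t.$$

Each triple meeting all three parts contains a backward edge, so $\Phi(G)\ge-O(\gamma n^2)$. Every four vertices of a tournament contain a triple. Hence the claim lets us remove triples inside $Y_1$ until
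$$t-6<\Phi(G)+|W|\le t.\tag{13}$$
In particular, $0.79n\le\Phi(G)\le n$.

**Step 3. Discard $\Phi(G)$ cross edges.**

Take a maximal matching of cross edges among the vertices of odd degree in $G$. At most $n/3+O(\xi n)$ of these vertices remain unmatched. Pair them up, and use the claim to join each pair by a path of two cross edges. So far we have chosen at most $2n/3+O(\xi n)\le0.7n$ edges.

Use the claim again to add undirected cycles of lengths three and four, consisting of cross edges, until exactly $\Phi(G)$ edges have been chosen. Discard them. By (13), the discarded edges and $W$ together number at most $t$.

Now $\Phi(G)=0$ and all degrees in $G$ are even. It remains to decompose $G$ into triples.

**Step 4. Balance the degrees and decompose.**

For $v\in Y_i$, let $h(v)$ be its number of neighbors in $Y_{i+1}$ minus its number of neighbors in $Y_i$. Then $h(v)=O(\xi n)$. Put $h_i=\sum_{v\in Y_i}h(v)$, so that $h_1+h_2+h_3=\Phi(G)=0$.

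All degrees are even, so the three numbers $e_G(Y_i,Y_{i+1})$ have the same parity. Their sum is even because $\Phi(G)=0$. Hence each of them is even, and so is each $h_i$.

A triangle of $G$ with an *apex* in $Y_{i-1}$ and two *base* vertices in $Y_i$ is a triple. Removing it decreases $h$ by 2 at the apex and increases $h$ by 1 at each base vertex. Using the claim, remove $O(\xi n^2)$ such triples to make $h_1=h_2=h_3=0$.

To transfer one unit of $h$ from $u$ to another vertex $v$ of the same part, take nine vertices $x_i^j\in Y_i$, for $i,j\in\mathbb Z_3$, which include $u$ but not $v$. The nine triples
$$\{x_{i-1}^j,\ x_i^{j+1},\ x_i^{j+2}\}\qquad(i,j\in\mathbb Z_3)$$
are edge-disjoint. Each vertex is an apex once and a base vertex twice, so removing them would leave $h$ unchanged. Replace $u$ by $v$ in one triple in which $u$ is a base vertex. Removing the resulting nine triples decreases $h(u)$ by 1, increases $h(v)$ by 1, and changes nothing else. By the claim, with roots $u$ and $v$, such transfers can make $h$ identically zero.

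Each vertex of $Y_i$ now has equally many neighbors in $Y_i$ and in $Y_{i+1}$. Its degree is even, so it has an even number of neighbors in $Y_{i-1}$. For small $\xi$, Theorem 3.5 applies with $A=Y_i$ and $B=Y_{i+1}$ to the edges of $G$ inside $Y_i$ and between $Y_i$ and $Y_{i+1}$. The resulting triangles are triples by (S1). The three decompositions together cover $G$. ∎

## 9. Concluding remarks

We have proved Conjecture 1.1 only for sufficiently large $n$, and our proof gives no useful bound on how large $n$ must be. The remaining orders are open, although Theorem 1.3 excludes any fractional obstruction. The corresponding problem for directed triangles in regular tournaments, where the conjectured packing number is $(1/9-o(1))n^2$ (see [1]), is not covered by our method, since (S1) has no analogue there.

We finish with a remark on the Turán-type problems in [6]. Let $\kappa^0(H)$ be the asymptotic minimum semi-degree, as a proportion of the order, that forces a copy of $H$ in an oriented graph (see [3, 8]). Let $C_l^2$ be the square of the directed cycle of length $l$. The authors of [6] expect the lower bounds $\kappa^0(C_6^2)\ge3/7$ and $\kappa^0(C_l^2)\ge4/9$, for $6\nmid l$, to be sharp. This fails for $l=6$ and $l=7$.

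**Proposition 9.1.** *Both $\kappa^0(C_6^2)$ and $\kappa^0(C_7^2)$ are at least $5/11$.*

We do not know whether $4/9$ is the correct value for large $l$ not divisible by 6.

## Appendix A. Proof of Proposition 9.1

In the Paley tournament on $\mathbb Z_{11}$, we have $x\to y$ when $y-x\in Q=\{1,3,9,5,4\}$, the set of powers of 3. Its balanced blow-ups by independent sets have semi-degree $5n/11$.

A copy of $C_l^2$ in such a blow-up gives a cyclic sequence $s_1,\dots,s_l\in Q$ with $\sum_i s_i=0$ and $s_i+s_{i+1}\in Q$ for all $i$. The second condition forces $s_{i+1}=3^{\pm1}s_i$. So the exponents perform a closed walk on an undirected 5-cycle. If this walk uses the edge $\{j,j+1\}$ exactly $c_j$ times, then
$$0=2\sum_i s_i=4\sum_j c_j3^j\quad\text{in }\mathbb Z_{11}.$$

For $l=6$, the walk is supported on a path. The numbers $c_j/2$ along the path are $(3)$, $(2,1)$, $(1,2)$ or $(1,1,1)$. Up to a non-zero factor, $\sum_j c_j3^j$ is then $3$, $5$, $7$ or $13$, none of which is zero modulo 11.

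For $l=7$, the walk uses one edge $\{j,j+1\}$ three times and every other edge once. The elements of $Q$ sum to zero, so the sum equals $2\cdot3^j\ne0$. Both cases give a contradiction. ∎
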